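\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tor}{\operatorname{Torsion}}

\title{Points of zero torsion without a twist condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For an arbitrary $\C^1$ diffeomorphism of the annulus isotopic to the identity, we prove that a $\C^1$ essential curve whose points have bounded forward orbits contains a point of zero torsion. On the torus no condition on the orbits is needed. In both settings we obtain ergodic measures of zero torsion. The result extends to continuous curves if the map does not expand area, or if the curve spirals at a sublogarithmic rate. It fails for unbounded orbits, and it fails for logarithmic spirals even among analytic twist maps. For conservative maps we also treat essential continua and boundaries of invariant domains.
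\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$, let $\A=\T\times\R$, and let $f$ be a $\C^1$ diffeomorphism of $\A$ isotopic to the identity. Follow the vertical vector at a point $z$ along an isotopy during $n$ iterations, and let $\tau_n(z)$ be the number of turns that it makes. The \emph{torsion} of $z$ is
\[
\Tor(f,z)=\lim_{n\to+\infty}\frac{\tau_n(z)}{n},
\]
when the limit exists. This invariant is due to Ruelle \cite{Rue}, who showed that it exists almost everywhere for any invariant probability measure with compact support. Its integral is the torsion of the measure.

The general existence results for orbits of zero torsion assume that $f$ turns the vertical in a fixed direction. Crovisier \cite{Cro} found Aubry--Mather sets of zero torsion for twist maps. Florio \cite[Theorem 1.1]{Flo20} considered \emph{negative-torsion maps}, those with $\tau_1<0$ everywhere, and proved that each $\C^1$ essential curve contains a point of zero torsion. She obtained the same for continuous graphs, and asked about general continuous essential curves \cite[Section 3.3]{Flo20}. Arnaud, Florio and Roos \cite{AFR} extended her theorem to conformally symplectic isotopies that twist the vertical, in any dimension. For related results on conservative twist maps and on integrable dissipative flows, see \cite{FLC} and \cite{ASZ}.

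Without a twist condition, what is known concerns measures. Matsumoto and Nakayama \cite{MN} found an invariant measure of zero torsion for smooth diffeomorphisms of $\T^2$ isotopic to the identity. Such measures are also built in \cite{AFR}, from a Lagrangian graph with bounded forward orbit. These measures might be averages of components of positive and of negative torsion. The introduction of \cite{AFR} points out that it is not known whether they can be chosen ergodic, nor whether a single point of zero torsion exists.

We settle these questions in dimension two. To an essential curve $\gamma$, that is, a topologically embedded circle which is not null-homotopic, we attach a function $C_\gamma(r)$. It counts how many times $\gamma$ can wind around a point while staying at distance at least $r$ from it (Definition \ref{def:spiral}). It is bounded for $\C^1$ curves and for continuous graphs. Our main result is the following.

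\begin{theorem}\label{thm:main}
Let $f$ be a $\C^1$ diffeomorphism of $\A$ isotopic to the identity and let $\gamma$ be an essential curve. Assume one of the conditions
\begin{itemize}
\item[\rm(A1)] every point of $\gamma$ has a bounded forward orbit;
\item[\rm(A2)] $f$ commutes with the translation $T(x,y)=(x,y+1)$;
\end{itemize}
and one of the conditions
\begin{itemize}
\item[\rm(B1)] $\gamma$ is $\C^1$, or more generally $C_\gamma(r)=o(\log\frac1r)$ as $r\to0$;
\item[\rm(B2)] $\det Df\le1$, or more generally $\sup_{n\ge0}\sup_{\A}\det Df^n<\infty$.
\end{itemize}
Then there is $z\in\gamma$ such that $\Tor(f,z)=0$. Moreover, every point of the $\omega$-limit set of $z$, taken in the torus $\A/T$ under {\rm(A2)}, has zero torsion.
\end{theorem}

If $f$ is a negative-torsion map and $C_\gamma$ is bounded, the point that we construct has zero torsion even when (A1) and (A2) fail. This recovers Florio's two theorems, see Remark \ref{rem:florio}.

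\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{thm:main}, the map $f$ (or the map it induces on $\A/T$) has a compactly supported ergodic measure of zero torsion.
\item Every $\C^1$ diffeomorphism of $\T^2$ isotopic to the identity has an ergodic measure of zero torsion, and a point of zero torsion on each $\C^1$ simple closed curve that is not null-homotopic.
\item If {\rm(A2)} holds, or if all points of some band $\T\times[y_0,y_1]$, $y_0<y_1$, have bounded forward orbits, then the set of points of zero torsion has Hausdorff dimension at least $1$.
\end{enumerate}
\end{corollary}

The damped pendulum shows that the dimension can equal $1$, see \cite{AFR}. Neither of the two assumptions of Theorem \ref{thm:main} can be dropped, and the rate in (B1) is optimal.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item There is an area-preserving $\C^\infty$ diffeomorphism of $\A$, isotopic to the identity, with no point of zero torsion.
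\item For every $\eta>0$ there are an analytic negative-torsion twist map and an invariant essential curve $\gamma$ such that $C_\gamma(r)\le\eta\log\frac1r$ for small $r$, and such that the torsion is a negative constant on $\gamma$.
\end{enumerate}
\end{theorem}

Thus Florio's question has a negative answer in general. By Theorem \ref{thm:main}, it has a positive answer for conservative and dissipative maps under (A1) or (A2).

As in \cite{Flo20}, where the idea is credited to Le Calvez \cite{LC91}, our point $z$ is a limit of preimages of points of extremal height on $f^n(\gamma)$. Florio uses the sign of $\tau_1$ to pass from time $n$ to earlier times. We study instead an arbitrary point $x$ of $\omega(z)$. Near $x$ pass an iterate of $\gamma$ and a preimage of the vertical half-line below a lowest point of $f^n(\gamma)$. They do not cross, so they wind around $x$ by the same amount. While their iterates stay close to the orbit of $x$, this winding changes at the rate given by the torsion of $x$. For well-chosen $n$, the winding is bounded as soon as one of them moves away. If neither does, we can iterate until the first becomes $\gamma$ in the past, or the second becomes straight in the future.

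The same mechanism gives a statement in the spirit of Birkhoff's theorem on invariant domains \cite{Bir}, again with no twist condition.

\begin{theorem}\label{thm:birkhoff}
Let $f$ be a $\C^1$ diffeomorphism of $\A$ isotopic to the identity.
\begin{enumerate}
\item Let $U$ be an invariant connected open set that contains a half-annulus $\T\times(-\infty,-R]$, is bounded above and has connected complement. If $f$ preserves area, or if $f|_U$ is non-wandering, then every point of $\partial U$ has zero torsion.
\item Let $K$ be a compact set that separates the two ends of $\A$, with $\bigcup_{n\ge0}f^n(K)$ bounded. If $f$ preserves area, or if $K$ lies in the interior of the non-wandering set, then $K$ contains a point of zero torsion.
\end{enumerate}
\end{theorem}

Item 1 may be compared with the restrictions on periodic points of $\partial U$ found by Koropecki, Le Calvez and Nassiri \cite{KLN}. All our arguments use the topology of the plane, and they leave open the questions of \cite{AFR} in higher dimension.

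Section \ref{sec:prelim} contains the definitions and the basic facts about torsion and winding. Section \ref{sec:zero} deduces Theorem \ref{thm:main} from two propositions, proves them, and gives the examples. Theorem \ref{thm:birkhoff} is proved in Section \ref{sec:birkhoff}.

\section{Notation and first properties of torsion and winding}\label{sec:prelim}

We write $p_1,p_2$ for the coordinates, $\chi=(0,1)$ for the vertical vector, and $\theta(u,v)\in\T$ for the oriented angle, measured in turns. The open and closed Euclidean discs are $B(a,r)$ and $\bar B(a,r)$.

Fix an isotopy $(f_t)_{t\in[0,1]}$ from the identity to $f$, continuous in the compact-open $\C^1$ topology. Extend it to $t\in\R$ by $f_t=f_{t-\lfloor t\rfloor}\circ f^{\lfloor t\rfloor}$. Let $(F_t)$ be its lift to $\R^2$ with $F_0=\mathrm{Id}$, and let $F=F_1$.

\begin{definition}
For $n\in\Z$ and a non-zero vector $\xi$ at $z$, let $\tau_n(z,\xi)$ be the variation, from $t=0$ to $t=n$, of a continuous determination of $\theta(\chi,Df_t(z)\xi)$. Put $\tau_n(z)=\tau_n(z,\chi)$.
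\end{definition}

These numbers do not depend on the isotopy, and $|\tau_n(z,\xi)-\tau_n(z)|<\frac12$; see \cite[Lemma 2.1 and Proposition 2.5]{Flo19}. Hence
\begin{equation}\label{eq:cocycle}
|\tau_{m+n}(z)-\tau_m(z)-\tau_n(f^m(z))|<\tfrac12\qquad(m,n\in\Z).
\end{equation}

\begin{notation}
To treat (A1) and (A2) together, we let $S$ be the annulus $\A$, or the torus $\A/T$ when we work under (A2). We speak of the \emph{annulus case} and the \emph{torus case}. The covering $\Pi:\R^2\to S$ has deck group $\Z\times\mathcal Q$, with $\mathcal Q=\{0\}$ or $\mathcal Q=\Z$ respectively. We write $\tilde X=\Pi^{-1}(X)$.

If $g$ is a deck translation, then $F(a+g)=F(a)+g'$ for a deck translation $g'$ with the same second coordinate. In the torus case $Tf_tT^{-1}$ is another isotopy to $f$, so $\tau_n\circ T=\tau_n$. Thus $f$ and $\tau_n$ are defined on $S$. We also regard $\tau_n$ as a function on $\R^2$.
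\end{notation}

\begin{definition}
A compact invariant set $X\subset S$ is \emph{balanced} if for every $N\ge1$ there is $M$ with the following property. For all $x\in X$ and $L\ge1$ there are integers $u,v\ge L$ such that
\[
|\tau_v(x)-\tau_{-u}(x)|\le\frac{4(u+v)}{N}+M.
\]
\end{definition}

\begin{lemma}\label{lem:ergodic}
Let $X$ be balanced. Every $z\in S$ with relatively compact forward orbit and $\omega(z)\subset X$ has zero torsion. In particular, every point of $X$ has zero torsion.
\end{lemma}

\begin{proof}
Let $\mu$ be an ergodic probability measure on $X$. By \eqref{eq:cocycle} and Kingman's theorem, applied to $f$ and $f^{-1}$, for almost every $x$ the quotient $\tau_n(x)/n$ converges as $n\to+\infty$ and as $n\to-\infty$. Both limits equal $\tau_\mu=\lim\frac1n\int\tau_n\,d\mu$, since $|\tau_n+\tau_{-n}\circ f^n|<\frac12$. As $X$ is balanced, $|\tau_\mu|\le4/N$ for every $N$, so $\tau_\mu=0$.

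By \eqref{eq:cocycle} we have $|\int\tau_{kN}\,d\mu-k\int\tau_N\,d\mu|\le k/2$ for all $k\ge1$. Therefore $|\int\tau_N\,d\mu|\le\frac12$. By ergodic decomposition this holds for every invariant probability measure on $X$.

Fix $N$. Cut the orbit of $z$ into blocks of length $N$, apply \eqref{eq:cocycle}, and average over the $N$ possible positions of the cuts. This gives
\[
\Big|\tau_n(z)-\frac1N\sum_{i=0}^{n-1}\tau_N(f^i(z))\Big|\le\frac n{2N}+O(1).
\]
The empirical measures of $z$ accumulate only on invariant measures on $X$. So $\limsup|\tau_n(z)|/n\le1/N$, and $N$ is arbitrary.
\end{proof}

\begin{definition}
A \emph{ray} is a proper injective continuous map $\alpha:(-\infty,s_0]\to\R^2$ such that $p_2\circ\alpha$ is bounded above. Its \emph{end} is $\alpha(s_0)$. We often identify a ray with its image.

Let $a\notin\alpha$. For $s$ near $-\infty$, the point $\alpha(s)$ is not vertically above $a$. We let $\vartheta_{\alpha,a}(s)$ be the continuous determination of $\theta(\chi,a-\alpha(s))$ that lies in $(-\frac12,\frac12)$ near $-\infty$.

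For any $a$ and $r>0$ such that $\alpha$ meets $\bar B(a,r)$, we can \emph{stop} $\alpha$ at the first time when it does so. The \emph{winding} $w(\alpha,a,r)$ is the value of $\vartheta$ at the end of the stopped ray. If $a\notin\alpha$, we put $w(\alpha,a)=w(\alpha,a,d(a,\alpha))$.
\end{definition}

Translations and the maps $F_t$ send rays to rays, and windings are invariant under translations. For an upward vertical ray we have $|\vartheta|<\frac12$. If $\alpha'$ is an initial part of $\alpha$ and $a\notin\alpha'$, then $w(\alpha',a)=w(\alpha,a,d(a,\alpha'))$.

\begin{definition}\label{def:spiral}
Let $\Gamma:\R\to\R^2$ be a lift of an essential curve $\gamma$, parametrised so that $\Gamma(s+1)=\Gamma(s)+(1,0)$. Its initial parts are rays, so $w(\Gamma,a,\rho)$ is defined whenever $\Gamma$ meets $\bar B(a,\rho)$. Put
\[
C_\gamma(r)=\sup\{|w(\Gamma,a,\rho)|:\ \rho\ge r,\ a\in\R^2,\ d(a,\Gamma)\le\rho\}.
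\]
\end{definition}

\begin{lemma}\label{lem:complexity}
Suppose that $p_1(\Gamma([0,1]))$ has length at most $\ell$. Suppose also that $\Gamma|_{[0,1]}$ is a concatenation of $k$ arcs, and that each arc either has diameter at most $r$ or is mapped injectively by some linear form. Then $C_\gamma(r)\le(\ell+1)k+1$.

In particular $C_\gamma(r)$ is always finite, and $C_\gamma$ is bounded if $\gamma$ is $\C^1$ or is a continuous graph.
\end{lemma}

\begin{proof}
The arcs $\Gamma([m,m+1])$, $m\in\Z$, that meet the vertical line through $a$ are consecutive, and there are at most $\ell+1$ of them. Before them $|\vartheta|<\frac12$, and after them $\vartheta$ varies by less than $\frac12$. They consist of at most $(\ell+1)k$ small arcs, which we follow only until the stopping time.

An arc of diameter at most $r$, at distance at least $r$ from $a$, is seen from $a$ under an angle at most $\frac16$. An arc on which a linear form is injective meets a certain line through $a$ at most once. In both cases $\vartheta$ varies by at most $1$.
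\end{proof}

\begin{lemma}\label{lem:arc}
Let $c:[0,1]\to\R^2\setminus\{a\}$ be a path that is injective, except that possibly $c(0)=c(1)$. Suppose that $c$ misses the open segments from $a$ to $c(0)$ and from $a$ to $c(1)$. Then the variation $\Delta$ of the angle of $a-c(s)$ satisfies $|\Delta|\le1$.
\end{lemma}

\begin{proof}
If $c(0)=c(1)$, then $\Delta$ is the index of a Jordan curve. Otherwise the two segments have different directions. Prolong $c$ along them up to a small circle $\partial B(a,\rho)$. This gives a simple arc in $\R^2\setminus B(a,\rho)$ with the same variation.

The universal cover of $\R^2\setminus B(a,\rho)$ is a closed half-plane. A lift of the arc joins two boundary points whose angular coordinates differ by $\Delta$. If $|\Delta|>1$, the ends of this lift and the ends of its translate by one turn alternate on the boundary. The two lifts then meet, so the arc is not simple.
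\end{proof}

\begin{lemma}\label{lem:compare}
Let $\alpha$ be a ray, and let $\beta$ be a ray or the lift of an essential curve. Suppose that both meet $\bar B(a,r)$ and that they have no common point, except possibly the end of $\alpha$. Then $|w(\alpha,a,r)-w(\beta,a,r)|\le1$.
\end{lemma}

\begin{proof}
Stop both at $\bar B(a,r)$, and keep their parts after their last visits to a circle $\partial B(a,R)$. For large $R$, both functions $\vartheta$ lie in $(-\frac12,\frac12)$ at these visits. Join the two parts by the arc of $\partial B(a,R)$ that avoids the top of the circle. The resulting path satisfies the hypotheses of Lemma \ref{lem:arc}, and its variation is the difference of the two windings.
\end{proof}

\section{Points of zero torsion on essential curves}\label{sec:zero}

Theorem \ref{thm:main} follows from two propositions. The first one says that the winding of a ray records the torsion, for as long as the ray stays near an orbit. Given a compact invariant set $X\subset S$, fix $\lambda\ge2$ such that
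\begin{equation}\label{eq:lip}
|F^{\pm1}(b)-F^{\pm1}(a)|\le\lambda|b-a|\qquad\text{if }a\in\tilde X\text{ and }|b-a|\le1.
\end{equation}

\begin{proposition}\label{prop:excursion}
Let $X\subset S$ be compact and invariant, and let $N\ge1$. There is $r\in(0,1)$ with the following property. Let $L\ge1$ and $a\in\tilde X$, and let $\mathcal F$ be a finite non-empty set of rays at distance $\lambda^{-L}r$ from $a$. Put
\[
\delta_k=\max_{\sigma\in\mathcal F}d(F^k(a),F^k\sigma).
\]
For each integer $n$ with $|n|\ge L$ there is an integer $k$ between $0$ and $n$ such that $|k|\ge L$, either $r\le\delta_k\le1$ or $k=n$, and
\begin{equation}\label{eq:excursion}
|w(F^k\sigma,F^k(a))-w(\sigma,a)-\tau_k(a)|\le\frac{3|k|}N+3\qquad\text{for all }\sigma\in\mathcal F.
\end{equation}
\end{proposition}

\begin{notation}
Let $\gamma$ be an essential curve with lift $\Gamma$. For $n\ge0$ put
\[
\Gamma_n=F^n\circ\Gamma,\qquad h(n)=\min p_2\circ\Gamma_n.
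\]
Choose $Z_n\in\Gamma([0,1])$ such that $F^n(Z_n)$ has height $h(n)$. Let $\Lambda_n$ be the upward vertical ray that ends at $F^n(Z_n)$, and put $\Lambda_{n,j}=F^{j-n}\Lambda_n$ for $0\le j\le n$. The ray $\Lambda_{n,j}$ meets $\Gamma_j$ exactly at its end $F^j(Z_n)$.
\end{notation}

The second proposition bounds the winding at a fixed scale, uniformly in time.

\begin{proposition}\label{prop:uniform}
There is an infinite set $\mathcal N\subset\N$, along which $Z_n$ converges to a point $Z$, with the following property. Let $X\subset\omega(\Pi(Z))$ be compact and let $r\in(0,1)$. There is $M$ such that
\[
|w(\Gamma_j,a,\rho)|\le M
\]
whenever $n\in\mathcal N$ is large enough, $0\le j\le n$, $a\in\tilde X$, $r\le\rho\le1$, and both $\Gamma_j$ and $\Lambda_{n,j}$ meet $\bar B(a,\rho)$.
\end{proposition}

These propositions are proved in Subsections \ref{sub:transport} and \ref{sub:uniform}.

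\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z=\Pi(Z)$. Under (A1) or (A2), its forward orbit is relatively compact in $S$. By Lemma \ref{lem:ergodic} it is enough to show that $X=\omega(z)$ is balanced.

Fix $N$. Take $r$ from Proposition \ref{prop:excursion}, and then $M$ from Proposition \ref{prop:uniform}. Fix $x\in X$ and $L\ge1$, and put $\varepsilon=\lambda^{-L}r$.

\medskip\noindent\emph{Step 1: the rays.} Choose $j\ge L$ with $d(f^j(z),x)<\varepsilon$. We may take $j$ as large as we wish. Next choose a large $n\in\mathcal N$, with $n\ge j+L$, such that $|F^j(Z_n)-a|<\varepsilon$ for some lift $a$ of $x$. Write $a_k=F^k(a)$. Let $\alpha$ and $\beta$ be $\Gamma_j$ and $\Lambda_{n,j}$, stopped at $\bar B(a,\varepsilon)$.

Under (B1), put $\mathcal F=\{\alpha,\beta\}$. By \eqref{eq:lip} we have $\delta_{-j}\ge\lambda^{-j}\varepsilon$. Hence $C_\gamma(\delta_{-j})=o(j)$.

Under (B2) we add a third ray. The area of $F^{-j}(B(a,\varepsilon))$ is bounded below independently of $j$. So this open set contains a point $b\notin\Gamma$ with $|b-a_{-j}|\ge c$, where $c>0$ does not depend on $j$ or $n$. By the Schoenflies theorem, some compactly supported homeomorphism of $\A$ sends $\T\times\{0\}$ onto $\gamma$. Its lift $\Phi$ and the inverse $\Phi^{-1}$ are uniformly continuous.

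Take the horizontal half-line that ends at $\Phi^{-1}(b)$ and points away from $\Phi^{-1}(a_{-j})$, so that its end is its closest point to $\Phi^{-1}(a_{-j})$. Its image under $\Phi$ is a ray that ends at $b$ and misses $\Gamma$. This ray stays at distance at least $c'$ from $a_{-j}$, where $c'>0$ does not depend on $j$ or $n$. Let $\beta'$ be its image under $F^j$, stopped at $\bar B(a,\varepsilon)$, and put $\mathcal F=\{\alpha,\beta,\beta'\}$. Then $C_\gamma(\delta_{-j})\le C_\gamma(c')$.

In both cases we can take $j$ so large that
\begin{equation}\label{eq:timezero}
C_\gamma(\delta_{-j})\le j/N.
\end{equation}

\medskip\noindent\emph{Step 2: comparison with the curve.} The ray $\alpha$ is an initial part of $\Gamma_j$, and the other rays of $\mathcal F$ miss $\Gamma_j$. Put $w_0=w(\alpha,a)$. By Lemma \ref{lem:compare},
\begin{equation}\label{eq:w0}
|w(\sigma,a)-w_0|\le1\qquad\text{for all }\sigma\in\mathcal F.
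\end{equation}
Let $-j\le k\le n-j$. Both $\Gamma_{j+k}$ and $\Lambda_{n,j+k}$ meet $\bar B(a_k,\delta_k)$, since they contain $F^k\alpha$ and $F^k\beta$. If $\sigma\in\mathcal F$ realises the maximum that defines $\delta_k$, then Lemma \ref{lem:compare} gives
\begin{equation}\label{eq:farthest}
|w(F^k\sigma,a_k)-w(\Gamma_{j+k},a_k,\delta_k)|\le1.
\end{equation}
When $r\le\delta_k\le1$, Proposition \ref{prop:uniform} then yields $|w(F^k\sigma,a_k)|\le M+1$.

\medskip\noindent\emph{Step 3: the future.} Apply Proposition \ref{prop:excursion} with the integer $n-j$, and call $v\ge L$ the resulting time. If $r\le\delta_v\le1$, then by Step 2 some $\sigma\in\mathcal F$ satisfies $|w(F^v\sigma,a_v)|\le M+1$. Otherwise $v=n-j$, the ray $F^v\beta$ is vertical, and the same bound holds with $\sigma=\beta$. By \eqref{eq:excursion} and \eqref{eq:w0},
\[
|w_0+\tau_v(x)|\le\frac{3v}N+M+5.
\]

\medskip\noindent\emph{Step 4: the past.} Apply Proposition \ref{prop:excursion} with the integer $-j$, and call $-u$ the resulting time, so that $u\ge L$. If $r\le\delta_{-u}\le1$, then some $\sigma\in\mathcal F$ satisfies $|w(F^{-u}\sigma,a_{-u})|\le M+1$. Otherwise $u=j$, and \eqref{eq:timezero} and \eqref{eq:farthest} give a $\sigma$ with $|w(F^{-u}\sigma,a_{-u})|\le u/N+1$. In both cases
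\[
|w_0+\tau_{-u}(x)|\le\frac{4u}N+M+5.
\]
Combining the last two displays, we get $|\tau_v(x)-\tau_{-u}(x)|\le4(u+v)/N+2M+10$. As $M$ does not depend on $x$ or $L$, the set $X$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For item 1, take any ergodic measure on $\omega(z)$.

For item 2, conjugate by an element of $\mathrm{SL}_2(\Z)$ so that the curve becomes homotopic to a horizontal circle. This changes $\tau_n$ by a bounded amount. Lifting the isotopy and the curve to $\A$, we are in the situation (A2), (B1).

For item 3, apply Theorem \ref{thm:main} to horizontal circles. The Lipschitz map $p_2$ then sends the set of points of zero torsion onto a set that contains an interval. This is the argument of \cite[Corollary 1.1]{Flo20}.
\end{proof}

\subsection{Winding along an orbit}\label{sub:transport}

The proof of the next lemma goes through the linking number of two orbits. Its relation with torsion is studied in \cite{BB} and \cite{Flo19}.

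\begin{lemma}\label{lem:transport}
Let $X\subset S$ be compact and let $n\in\Z$. There are $r_n>0$ and $K_n$ such that the following holds for every $a\in\tilde X$ and every ray $\alpha$ not containing $a$.
\begin{enumerate}
\item If $|\alpha(s)-a|\le1$, then $|\vartheta_{F^n\alpha,F^n(a)}(s)-\vartheta_{\alpha,a}(s)|\le K_n$.
\item If $d(a,\alpha)\le r_n$, then $|w(F^n\alpha,F^n(a))-w(\alpha,a)-\tau_n(a)|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are invariant under deck translations, so we may keep $a$ in a compact subset of $\R^2$. Write $G=F^n$, and let $t$ range between $0$ and $n$. For $b\ne a$, let $\ell(a,b)$ be the variation of the angle of $F_t(a)-F_t(b)$ from $t=0$ to $t=n$.

The rays $F_t\alpha$ are bounded above and proper, uniformly in $t$. So there is $s_1$ such that $F_t(\alpha(s))$ is never vertically above $F_t(a)$ when $s\le s_1$. It follows that $\vartheta_{F_t\alpha,F_t(a)}(s)$ is continuous in $(t,s)$. Hence
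\begin{equation}\label{eq:linking}
\vartheta_{G\alpha,G(a)}(s)-\vartheta_{\alpha,a}(s)=\ell(a,\alpha(s)).
\end{equation}
If $r_n$ is small and $0<|b-a|\le r_n$, then for every $t$ the angle between $F_t(a)-F_t(b)$ and $DF_t(a)(a-b)$ is less than $\frac14$. It vanishes at $t=0$. Therefore
\begin{equation}\label{eq:linktors}
|\ell(a,b)-\tau_n(a)|\le\tfrac14+\tfrac12.
\end{equation}
For $r_n\le|b-a|\le1$, the function $\ell$ is bounded by compactness. This proves item 1.

For item 2, let $s$ be the first time at which $\alpha$ is closest to $a$, and put $b=\alpha(s)$. Let $s'$ be the first time at which $G\alpha$ is closest to $G(a)$. The open segment from $G(a)$ to $G(\alpha(s'))$ misses $G\alpha$. We claim that the open segment from $G(a)$ to $G(b)$ misses it too.

Put $\xi=G(b)-G(a)$ and $\phi(t)=G^{-1}(G(a)+t\xi)-a$ for $t\in[0,1]$. If $r_n$ is small, all the vectors $\phi'(t)$ make an angle less than $\frac1{16}$ with $\phi'(0)$. The same is then true of $\phi(t)$ for $t>0$, so $\langle\phi(t),\phi'(t)\rangle>0$. Thus $|\phi(t)|<|\phi(1)|=d(a,\alpha)$ for $t<1$, which proves the claim.

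By Lemma \ref{lem:arc}, the values of $\vartheta_{G\alpha,G(a)}$ at $s$ and $s'$ differ by at most $1$. Item 2 now follows from \eqref{eq:linking} and \eqref{eq:linktors}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:excursion}]
Put $r=\lambda^{-1}\min(1,r_{-N},\dots,r_N)$. Going from $0$ towards $n$, let $k$ be the first index with $\delta_k\ge r$. If there is none, let $k=n$.

By \eqref{eq:lip}, we have $\delta_{l\pm1}\le\lambda\delta_l$ whenever $\delta_l\le1$. Hence $|k|\ge L$, and $\delta_l\le\lambda r\le1$ for all $l$ between $0$ and $k$. Cut this interval into at most $|k|/N+1$ steps of length at most $N$. Each step contributes an error at most $2$ in Lemma \ref{lem:transport}, and at most $\frac12$ in \eqref{eq:cocycle}. This gives \eqref{eq:excursion}.
\end{proof}

\begin{remark}\label{rem:florio}
Suppose that $f$ is a negative-torsion map and that $C_\gamma\le C$. Apply Lemma \ref{lem:transport} with $a=Z_n$ to the ray $\Lambda_{n,0}$, stopped at a very small disc centred at $Z_n$. Its winding is at most $C+1$ in absolute value, by Lemma \ref{lem:compare}, and its image under $F^n$ has winding $0$. So $|\tau_n(Z_n)|\le C+3$.

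We finish as Florio does. For a negative-torsion map, $\tau_k<0$ for all $k\ge1$ \cite[Proposition 3.2 and its proof]{Flo20}. By \eqref{eq:cocycle} we get $-C-4\le\tau_k(Z_n)\le0$ for $1\le k\le n$. In the limit $\tau_k(Z)$ is bounded, so $Z$ has zero torsion.
\end{remark}

\subsection{The choice of the times and the uniform bound}\label{sub:uniform}

\begin{definition}
Let $0\le d\le n$ and $q\in\mathcal Q$. The pair $(d,q)$ is \emph{good for $n$} if
\[
h(n-d)+q\ge h(n)\qquad\text{or}\qquad h(n+d)-q\ge h(n).
\]
\end{definition}

The point of this definition is the following. Let $0\le i\le j\le n$, and let $g$ be a deck translation with second coordinate $q$. If $(j-i,q)$ is good for $n$, then, apart from the ends of the rays,
\begin{equation}\label{eq:nocross}
\Lambda_{n,j}\ \text{ misses }\ \Gamma_i+g,\qquad\text{or}\qquad\Lambda_{n,i}+g\ \text{ misses }\ \Gamma_j.
\end{equation}
To see this, apply $F^{n-j}$ in the first case and $F^{n-i}$ in the second. The ray becomes vertical, and its end is no higher than the lowest point of the curve.

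\begin{lemma}\label{lem:times}
There are $m\ge0$ and an infinite set $\mathcal N\subset\N$ with the following property. For all $i'>i\ge m$ there is $D\ge0$ such that, if $n\in\mathcal N$, $i'\le j\le n-D$ and $q,q'\in\mathcal Q$, then one of the pairs $(j-i,q)$ and $(j-i',q')$ is good for $n$.
\end{lemma}

\begin{proof}
In the annulus case put $\kappa=0$. In the torus case let $C=1+\max p_2\circ\Gamma$. For each $k$, the curve $\Gamma_k$ lies above $\Gamma+(0,q)$ for some integer $q\ge h(k)-C$. Applying $F^l$, we get $h(k+l)\ge h(k)+h(l)-C$. By Fekete's lemma, $h(k)/k$ has a limit $\kappa$, and $h(k)\le\kappa k+C$. The limit is finite because $p_2\circ f-p_2$ is bounded. In both cases put $e(k)=h(k)-\kappa k$.

\medskip\noindent\emph{First case: for some $m$, the sequence $(e(k))_{k\ge m}$ has no minimum.} We find $\mathcal N$ such that every $(d,q)$ with $d\le n-m$ is good for every $n\in\mathcal N$. This is enough, with $D=0$.

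In the annulus case, let $\mathcal N$ be the set of $n\ge m$ such that $h(n)\le h(k)$ for $m\le k\le n$. It is infinite, and $h(n-d)\ge h(n)$.

In the torus case, for $\eta>0$ the sequence $e(k)+\eta k$ tends to $+\infty$. It therefore attains its minimum over $k\ge m$ at some $n_\eta$. Since $e$ has no minimum there, $n_\eta\to\infty$ as $\eta\to0$. Let $\mathcal N$ be the set of the $n_\eta$. For $n\in\mathcal N$ and $d\le n-m$ we have $h(n-d)+h(n+d)\ge2h(n)$, so $(d,q)$ is good for every $q$.

\medskip\noindent\emph{Second case: there is no such $m$.} Then the set $\mathcal N$ of those $n$ with $e(n)\le e(k)$ for all $k\ge n$ is infinite. Take $m=0$. For $n\in\mathcal N$ we have $h(n+d)\ge h(n)+\kappa d$, so $(d,q)$ is good when $q\le\kappa d$. This settles the annulus case.

In the torus case $e$ is bounded above. So $e_\infty=\liminf e$ is finite, and $e(n)\le e_\infty$ for $n\in\mathcal N$. Given $\eta>0$, choose $D$ such that $e(k)\ge e_\infty-\eta$ for $k\ge D$. If $n\in\mathcal N$ and $n-d\ge D$, then $h(n-d)\ge h(n)-\kappa d-\eta$. Hence $(d,q)$ is good unless
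\begin{equation}\label{eq:bad}
0<q-\kappa d<\eta.
\end{equation}
If $\kappa$ is rational, let $\eta$ be the inverse of its denominator. Then \eqref{eq:bad} never holds. If $\kappa$ is irrational, let $\eta$ be the distance from $\kappa(i'-i)$ to $\Z$. Then \eqref{eq:bad} cannot hold for both $(j-i,q)$ and $(j-i',q')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Take $m$ and $\mathcal N$ from Lemma \ref{lem:times}. Replace $\mathcal N$ by an infinite subset along which $Z_n$ converges to some $Z$, and put $z=\Pi(Z)$.

Since $X\subset\omega(z)$ is compact, there is $j_0$ such that every point of $X$ is at distance less than $r/2$ from two points $f^i(z)$ and $f^{i'}(z)$ with $m\le i<i'\le j_0$. We consider only those $n\in\mathcal N$ for which $|F^i(Z_n)-F^i(Z)|<r/2$ for all $0\le i\le j_0$. Let $D$ be the largest of the numbers given by Lemma \ref{lem:times} for these pairs $(i,i')$, and put
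\[
M_0=\max_{0\le i\le j_0}C_{f^i(\gamma)}(r).
\]
Let $j$, $a$ and $\rho$ be as in the statement. By Lemma \ref{lem:compare}, the windings $w(\Gamma_j,a,\rho)$ and $w(\Lambda_{n,j},a,\rho)$ differ by at most $1$. So it is enough to bound one of them.

If $j\le j_0$, the first is bounded by $M_0$. If $j>n-D$, the second is bounded by $\frac12+\max_{0\le l\le D}K_l$. This follows from item 1 of Lemma \ref{lem:transport}, because $F^{n-j}\Lambda_{n,j}$ is vertical.

Suppose finally that $j_0<j\le n-D$. There are $m\le i<i'\le j_0$ and deck translations $g,g'$ such that $F^i(Z_n)+g$ and $F^{i'}(Z_n)+g'$ lie in $B(a,r)$. By Lemma \ref{lem:times}, property \eqref{eq:nocross} holds for $(i,g)$ or for $(i',g')$, say for $(i,g)$. Both $\Gamma_i+g$ and $\Lambda_{n,i}+g$ meet $\bar B(a,\rho)$. The winding of the first is bounded by $M_0$, and hence that of the second by $M_0+1$. By \eqref{eq:nocross} and Lemma \ref{lem:compare}, one of $w(\Lambda_{n,j},a,\rho)$ and $w(\Gamma_j,a,\rho)$ is bounded by $M_0+2$.
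\end{proof}

\subsection{Two counterexamples}\label{sub:examples}

\begin{proof}[Proof of Theorem \ref{thm:examples}, item 1]
Choose points $c_1,\dots,c_k$ of $\T\times[0,1]$ such that the discs $B(c_i,\frac18)$ cover $\T\times[0,1]$. For $m\ge1$ let $B_m$ be the disc of radius $\frac14$ centred at $T^{2m}(c_i)$, where $i\equiv m\bmod k$. These discs are pairwise disjoint and locally finite.

Let $\psi$ be a smooth function that equals $1$ on $[0,\frac18]$ and $0$ near $\frac14$. Let $\varphi_t$ be the identity outside the discs $B_m$. In $B_m$, let it rotate the concentric circle of radius $s$ by $tm\psi(s)$ turns. Then $(\varphi_t)_{t\in[0,1]}$ is an isotopy of smooth area-preserving diffeomorphisms. Put $\varphi=\varphi_1$ and $f=\varphi\circ T\circ\varphi^{-1}$.

Let $b\in B(c_i,\frac18)$ and $m\equiv i\bmod k$. We may compute $\tau_{2m}(\varphi(b))$ by concatenating isotopies to $\varphi^{-1}$, $T^{2m}$ and $\varphi$. The first contributes a number independent of $m$, and the second contributes $0$. The third contributes $m$, since $D\varphi_t(T^{2m}(b))$ is the rotation by $tm$ turns. So
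\[
\limsup_{n\to+\infty}\frac{\tau_n(\varphi(b))}n\ge\frac12.
\]
Every orbit of $f$ contains such a point $\varphi(b)$, and by \eqref{eq:cocycle} this upper limit is constant along orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}, item 2]
For $0\le\varepsilon\le1$ consider the analytic vector field on $\A$ given by
\[
\dot x=y+\sin2\pi x,\qquad\dot y=2\pi\cos(2\pi x)\sin y-\pi\varepsilon^2\sin4\pi x.
\]
Its Jacobian matrix $J$ is bounded and has upper right entry $1$. So the field is complete, and the linearised flow sends $\chi$ to $(t+O(t^2),1+O(t))$, uniformly on $\A$. For small $t_0>0$, the time-$t_0$ map $f$ is therefore a twist map with $\tau_1<0$.

The field vanishes at $P_+=(0,0)$ and $P_-=(\frac12,0)$, where
\[
J(P_\pm)=\begin{pmatrix}\pm2\pi&1\\-4\pi^2\varepsilon^2&\pm2\pi\end{pmatrix}.
\]
Thus $P_+$ is a hyperbolic source and $P_-$ is a hyperbolic sink. For $\varepsilon>0$ both are foci, and the linearised flow there makes one clockwise turn in time $1/\varepsilon$. So both have torsion $-\varepsilon t_0$.

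Lift the field to $\R^2$. For $\varepsilon=0$, the orbits through $(\pm\frac14,0)$ are horizontal segments that go from $(0,0)$ to $(\pm\frac12,0)$. Connections from a hyperbolic source to a hyperbolic sink persist. So for small $\varepsilon>0$ the orbits through $(\pm\frac14,0)$ have the same limits and stay in the strip $|x|\le1$. Their closures project onto an invariant essential curve $\gamma$. Every point of $\gamma$ other than $P_+$ converges to $P_-$. By \eqref{eq:cocycle} and the continuity of each $\tau_N$, it has the same torsion as $P_-$. Hence the torsion equals $-\varepsilon t_0$ on $\gamma$.

It remains to estimate $C_\gamma$. Along either orbit, the velocity $\xi=(\xi_1,\xi_2)$ solves $\dot\xi=J\xi$. The zeros of $\xi_1$ are simple, since $\dot\xi_1=\xi_2\ne0$ there. For the constant matrices $J(P_\pm)$, consecutive zeros are $1/(2\varepsilon)$ apart. By continuous dependence, consecutive zeros of $\xi_1$ are at least $1/(3\varepsilon)$ apart when $|t|$ is large. Between two consecutive zeros, $p_1$ is injective on the orbit.

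The orbits converge to their limits faster than $e^{-2|t|}$. So for small $r$, the four pieces with $|t|\ge\log\frac1r$ have diameter at most $r$. Lemma \ref{lem:complexity} applies with $\ell=2$ and $k\le12\varepsilon\log\frac1r+O(1)$. It gives $C_\gamma(r)\le36\varepsilon\log\frac1r+O(1)$, and we choose $\varepsilon<\eta/36$.
\end{proof}

\section{Torsion on the boundary of an invariant domain}\label{sec:birkhoff}

In this section $S=\A$, and $\Omega$ is the non-wandering set of $f$. We compactify $\A$ to a sphere by adding the two ends $\pm\infty$, which $f$ fixes.

\begin{notation}
Let $U\subset\A$ be a connected open set that contains a half-annulus $H=\T\times(-\infty,-R]$. We write $E(U)$ for the connected component of $+\infty$ in the compact set $(\A\setminus U)\cup\{+\infty\}$. A \emph{$U$-ray} is a ray in $\tilde U$ whose height tends to $-\infty$ as $s\to-\infty$.
\end{notation}

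\begin{proposition}\label{prop:boundary}
Suppose that $U$ is invariant, and let $X\subset\partial U\cap E(U)$ be a compact invariant subset of $\A$. Assume either that $X\subset\overline{U\cap\Omega}$, or that $f$ preserves area and $U$ is bounded above. Then $X$ is balanced.
\end{proposition}

\begin{proof}
\emph{Step 1: all $U$-rays wind alike.} Let $a\in\tilde X$. Suppose that a loop in $\tilde U$ has non-zero index around $a$. Then $a$ lies in a bounded component of the complement of the loop. The projection of this component is a bounded open set that contains $\Pi(a)$ and has its boundary in $U$. This contradicts $\Pi(a)\in E(U)$.

So $b\mapsto\theta(\chi,a-b)$ has a continuous determination on the connected set $\tilde U$, with values in $(-\frac14,\frac14)$ on $\tilde H$. Along each $U$-ray $\alpha$ it coincides with $\vartheta_{\alpha,a}$.

Stop two $U$-rays $\alpha,\beta$ at $\bar B(a,\rho)$, and join them by a segment far down in $\tilde H$. If their ends differ, the union contains a simple arc between these ends. This arc lies in $\tilde U\setminus B(a,\rho)$. By Lemma \ref{lem:arc},
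\begin{equation}\label{eq:Urays}
|w(\alpha,a,\rho)-w(\beta,a,\rho)|\le1.
\end{equation}

Let $r>0$. Since $X\subset\overline U$ is compact, there are finitely many polygonal $U$-rays, each with finitely many edges, whose deck translates pass within distance $r$ of every point of $\tilde X$. Each edge changes $\vartheta$ by at most $\frac12$. By \eqref{eq:Urays}, there is therefore $M(r)<\infty$ such that $|w(\alpha,a,\rho)|\le M(r)$ for all $a\in\tilde X$, all $\rho\ge r$ and all $U$-rays $\alpha$ that meet $\bar B(a,\rho)$.

\medskip\noindent\emph{Step 2: returns.} For small $c>0$, let $U_c$ be the component of $\{b\in U:d(b,X)>c\}$ that contains $H$. These open sets increase to $U$ as $c$ decreases to $0$. Let $B$ be an open disc centred at a point of $X$. We claim that, for some $c$, the set $f^n(B\cap U)$ meets $U_c$ for arbitrarily large $|n|$ of either sign.

Under the first assumption, choose $c$ such that $B\cap U_c$ contains a non-wandering point. Under the second, $U\setminus H$ has finite area, and we choose $c$ such that $U\setminus U_c$ has smaller area than $B\cap U$.

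\medskip\noindent\emph{Step 3: conclusion.} Fix $N$ and take $r$ from Proposition \ref{prop:excursion}. Let $x\in X$, let $a$ be a lift of $x$, let $L\ge1$, and put $\varepsilon=\lambda^{-L}r$. Take $c$ from Step 2, applied to $B=B(x,\varepsilon)$.

Choose $n$, of a prescribed sign, such that $|n|\ge\max(L,NM(c))$ and $F^n(B(a,\varepsilon))$ meets $\tilde U_c$. A point of this intersection is the end of a $U$-ray contained in $\tilde U_c$. Let $\sigma$ be the image of that ray under $F^{-n}$, stopped at $\bar B(a,\varepsilon)$.

Apply Proposition \ref{prop:excursion} to $\{\sigma\}$ and $n$. At the resulting time $k$, either $\delta_k\ge r$, or $k=n$ and $\delta_k\ge c$. In both cases $|w(F^k\sigma,F^k(a))|\le M(r)+|k|/N$. Hence
\[
|w(\sigma,a)+\tau_k(x)|\le\frac{4|k|}N+M(r)+3.
\]
Do this once with $k=v\ge L$ and once with $k=-u\le-L$. By \eqref{eq:Urays}, the two values of $w(\sigma,a)$ differ by at most $1$. So $|\tau_v(x)-\tau_{-u}(x)|\le4(u+v)/N+2M(r)+7$.
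\end{proof}

For the second item of Theorem \ref{thm:birkhoff} we use a construction of continua that goes back to Birkhoff \cite{Bir}; see also \cite{LC87}.

\begin{proof}[Proof of Theorem \ref{thm:birkhoff}]
Item 1 follows from Proposition \ref{prop:boundary} and Lemma \ref{lem:ergodic}, with $X=\partial U$.

For item 2, let $V$ be the component of $\A\setminus K$ that contains the lower end, so that $\partial V\subset K$. Put
\[
O=\bigcup_{i\ge0}f^i(V),\qquad U=\bigcup_{i\in\Z}f^i(V),\qquad E=E(U).
\]
The set $U$ is open, connected and invariant, and $E$ is an invariant continuum of the sphere.

Suppose that $f$ preserves area. The sets $f^k(O\setminus f(O))$, $k\ge0$, are pairwise disjoint. They lie in a fixed bounded band, because the forward orbit of $K$ is bounded. So $O\setminus f(O)$ has zero area, and $f(\overline O)=\overline O$. Thus $U\subset\overline O$, and in particular $U$ is bounded above.

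It is enough to find $z\in\partial V$ with $\omega(z)\subset E$. Indeed, $X=\omega(z)$ is then a compact subset of $\partial U\cap E$. If $K$ lies in the interior of $\Omega$, then $z$, and hence $X$, lies in the closed invariant set $\overline{U\cap\Omega}$. So Proposition \ref{prop:boundary} and Lemma \ref{lem:ergodic} apply in both cases.

If $E$ meets $\partial V$, any point of the intersection will do. Assume that it does not, so that $E$ misses every $f^i(\overline V)$. Take $b\in\partial E$, and let $B$ be a small open disc of the sphere centred at $b$. It meets $U$, since otherwise it would be contained in $E$.

We claim that $B$ meets $O$. In the area-preserving case this follows from $U\subset\overline O$. In the other case, $B$ meets some $f^i(V)$ without being contained in it, so it meets $f^i(\partial V)$. The open set $B\cap f^i(V)$ then contains a non-wandering point. Thus $B$ meets $f^{i+l}(V)$ for arbitrarily large $l$, which proves the claim.

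Let $n\ge0$ be the least integer such that $f^{-n}(B)$ meets $\overline V$. It tends to infinity as $B$ shrinks to $b$. The connected set $f^{-n}(B)$ contains a point of $E$, so it meets $\partial V$. Hence $E\cup f^{-n}(\overline B)$ is a continuum that joins $+\infty$ to $\partial V$, and its images under $f,\dots,f^n$ miss $V$.

Take a Hausdorff limit as $B$ shrinks. We get a continuum $Y$ that contains $+\infty$ and a point $z\in\partial V$, such that $f^k(Y)\cap V=\emptyset$ for all $k\ge1$. Let $x=\lim f^{k_l}(z)$ be a point of $\omega(z)$. A Hausdorff limit of a subsequence of $f^{k_l}(Y)$ is a continuum that contains $x$ and $+\infty$, and it misses every $f^i(V)$. So $x\in E$.
\end{proof}

\end{document}
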